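\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\LMod}[1]{#1\text{-}\mathsf{Mod}}
\newcommand{\RMod}[1]{\mathsf{Mod}\text{-}#1}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\fr}{\mathfrak r}
\newcommand{\id}{\mathsf{id}}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\title{Effective descent for modules over noncommutative rings}
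\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the homomorphisms $p\colon R\to S$ of arbitrary rings that are
effective descent morphisms for modules, that is, those for which
$S\otimes_R-$ is comonadic. For commutative rings they are the pure
homomorphisms. For general rings, one-sided purity is known to be necessary,
while faithful flatness and purity as a map of bimodules are each known to be
sufficient.

In Section 3, we embed modules into a category of additive functors, where
every descent datum descends, and we determine when this is reflected back to
modules. In Section 4, we turn the outcome into a lifting condition on finite
chains of elements of $S$. Together with purity, it is necessary and sufficient
for effective descent.

Section 5 identifies the two classical sufficient conditions as instances of
degrees $0$ and $1$ of our condition, and reduces the problem for
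finite-dimensional algebras to linear algebra. Section 6 shows that the form of
the criterion cannot be simplified: arbitrarily long chains are needed, and
effective descent is a complete coanalytic, hence non-Borel, property of
homomorphisms of countable rings.
\end{abstract}

\section{Introduction}

\textit{Descent theory} begins with Grothendieck's theorem \cite{Gro60} that
modules descend along faithfully flat homomorphisms of commutative rings. The
exact range of validity of this statement is known: modules descend along a
homomorphism of commutative rings if and only if it is \textit{pure}. This is
due to Olivier \cite{Oli70} and to Joyal and Tierney; proofs are given in
\cite{Mes00,JT04}.

The same question for noncommutative rings underlies several subjects:
\begin{itemize}[label=--,noitemsep]
  \item noncommutative descent and non-abelian cohomology \cite{Cip76,Nus97},
  \item Hopf--Galois extensions \cite{Sch90},
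  \item Galois corings and comatrix corings \cite{Brz02,Cae04,CDV07}.
\end{itemize}
The purpose of this paper is to answer it for all rings.

\subsection{Descent theory with respect to extension of scalars}

Let $p\colon R\to S$ be a homomorphism of associative unital rings. Extension
of scalars for left modules factors through the category $\Desc(p)$ of
\textit{descent data}:
\begin{equation*}
\begin{tikzcd}
  \LMod R \ar[rr,"S\otimes_R-"] \ar[rd,"\cK^p",swap] && \LMod S \\
  & \Desc(p) \ar[ru]
\end{tikzcd}
\end{equation*}
We call $p$ a \textit{descent morphism} if $\cK^p$ is fully faithful, and an
\textit{effective descent morphism} if $\cK^p$ is an equivalence. We call $p$
\textit{pure} if it is a pure monomorphism of right $R$-modules. The basic
known facts are the following:
\begin{itemize}[label=--,noitemsep]
  \item $p$ is a descent morphism if and only if it is pure,
  \item $p$ is an effective descent morphism if $S$ is faithfully flat as a
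    right $R$-module \cite{Cip76,Nus97},
  \item $p$ is an effective descent morphism if it is a pure monomorphism of
    $R$-bimodules \cite{JT04}.
\end{itemize}
We refer to \cite{Cae04,CDV07,Mes06} for discussions of the problem and for
further tests. Beck's theorem does give a necessary and sufficient condition,
but it quantifies over all descent data. To our knowledge, no characterization
in terms of the homomorphism itself has been given.

\subsection{Descent theory via embeddings and chains}

Our approach is modelled on Prezado's thesis \cite{Pre25}, which treats
effective descent for functors between enriched categories and multicategories.
There, the category of interest is embedded into a larger one whose descent
theory is understood, and one studies whether the embedding \textit{reflects}
effective descent. The resulting criteria are lifting conditions on
\textit{chains} of composable morphisms, of length at most three. The embedding
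technique goes back to \cite{JT94,RT94}, and conditions on chains to
\cite{Cre99,JS02}.

We carry this method over to modules; no theorem of \cite{Pre25} is needed in
the proofs. The embedding we use is the tensor embedding of Gruson and Jensen
\cite{GJ81}. Since a ring is a category with one object, a chain is now a tuple
$(s_0,\ldots,s_n)$ of elements of $S$.

A pure homomorphism is injective, so to state the result we assume
$R\subseteq S$. A \textit{stage} is a finite subset $\Gamma\subseteq S$
containing $0$ and $1$. Let $\Gamma\subseteq\Gamma'$ be stages and let $Z$ be a
right $R$-module. Each equation below is required whenever all the arguments
that appear in it belong to the domain of the function.
\begin{itemize}[label=--]
  \item A function $\phi\colon\Gamma\to Z$ is \textit{linear} if
    \[ \phi(s+s')=\phi(s)+\phi(s'),\qquad
       \phi(sr)=\phi(s)r \quad (r\in R\cap\Gamma). \]
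  \item A function $\psi\colon\Gamma\times\Gamma'\to Z$ is \textit{balanced} if
    each $\psi(s,-)\colon\Gamma'\to Z$ is linear and
    \[ \psi(s+s',t)=\psi(s,t)+\psi(s',t),\qquad
       \psi(sr,t)=\psi(s,rt)\quad (r\in R\cap\Gamma). \]
\end{itemize}

Let $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ be an infinite sequence of
stages. We write $C_i=\Gamma_0\times\cdots\times\Gamma_{i-1}$ for its set of
$i$-chains; $C_0$ has one element. A \textit{chain lifting of degree $n$} for
this sequence consists of a free right $R$-module $P$, an $R$-linear map
$\pi\colon P\to S$ and a function
\[ g\colon\Gamma_0\times\cdots\times\Gamma_n\to P \]
such that, writing $f=\pi\circ g$,
\begin{enumerate}[label=(\Roman*),noitemsep]
  \item\label{c:unit} $f(s,1,\ldots,1)=s$ for all $s\in\Gamma_0$,
  \item\label{c:bal} $(s,t)\mapsto f(c,s,t,1,\ldots,1)$ is balanced on
    $\Gamma_i\times\Gamma_{i+1}$, for all $0\le i<n$ and $c\in C_i$,
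  \item\label{c:lin} $g(c,-)\colon\Gamma_n\to P$ is linear, for all $c\in C_n$.
\end{enumerate}
Since $g$ has finite image, $P$ can always be taken of finite rank.

\begin{theorem}\label{thm:main}
A ring homomorphism $p\colon R\to S$ is an effective descent morphism if and
only if it is pure and every sequence of stages
$\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ has a chain lifting of some degree.
\end{theorem}

\subsection*{Outline}

Section \ref{sect:primer} fixes the notation and recalls what we need about
descent data and purity. In Section \ref{sect:refl}, we solve the reflection
problem for the tensor embedding (Theorem \ref{thm:refl}). In Section
\ref{sect:chains}, we deduce Theorem \ref{thm:main}.

Section \ref{sect:ex} applies these results. Flat extensions have liftings of
degree $0$, and pure maps of bimodules have liftings of degree $1$. When $S$ is
finitely presented over $R$, the criterion concerns a single ascending chain of
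right ideals (Theorem \ref{thm:fp}). We also see that a homomorphism which
splits on both sides need not be an effective descent morphism.

In Section \ref{sect:scope}, we show that Bass's $T$-nilpotence \cite{Bas60} is
an instance of effective descent (Theorem \ref{thm:tnil}). It follows that, in
contrast with the criteria of \cite{Cre99,Pre25}, no bound on the length of the
chains is possible. It also follows that the quantifier over infinite sequences
in Theorem \ref{thm:main} cannot be removed.

\section{A primer on descent and purity}\label{sect:primer}

Throughout, $p\colon R\to S$ is a ring homomorphism and $\otimes$ means
$\otimes_R$. The modules to be descended are left modules. Right modules serve
as test objects, and right $S$-modules are regarded as right $R$-modules via
$p$.

\subsection{Purity and finitary functors}

\begin{proposition}[{\cite[Theorem 4.89]{Lam99}}]\label{prop:pure}
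For an inclusion $j\colon Z\to Z'$ of right $R$-modules, the following are
equivalent:
\begin{enumerate}[label=(\alph*),noitemsep]
  \item $j\otimes M$ is injective for every left $R$-module $M$,
  \item\label{p:eq} every finite system of $R$-linear equations with constants
    in $Z$ that has a solution in $Z'$ has a solution in $Z$,
  \item\label{p:colim} $0\to Z\to Z'\to Z'/Z\to0$ is a filtered colimit of
    split exact sequences.
\end{enumerate}
\end{proposition}

Such a $j$ is called \textit{pure}. We use \ref{p:eq} in the following form,
which is obtained by taking the images of the generators of $W$ as unknowns.

\begin{corollary}\label{cor:pure}
Let $j\colon Z\to Z'$ be pure, let $a\colon X\to W$ be a map of finitely
presented right $R$-modules, and let $v\colon X\to Z$ be $R$-linear. If $jv$
factors through $a$, then so does $v$.
\end{corollary}

A functor $\RMod R\to\Ab$ is \textit{finitary} if it is additive and preserves
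filtered colimits. We write $\cA(R)$ for the category of finitary functors and
natural transformations; see \cite{Pre09} for a general account. We need the
following facts:
\begin{itemize}[label=--,noitemsep]
  \item finitary functors preserve direct sums, and are closed under pointwise
    kernels, cokernels and direct sums,
  \item $-\otimes M$ is finitary, and so is $\Hom_R(X,-)$ when $X$ is finitely
    presented,
  \item a natural transformation between finitary functors that is given on
    finitely presented modules extends uniquely to all modules,
  \item finitary functors send pure monomorphisms to injections, by Proposition
    \ref{prop:pure}\ref{p:colim}.
\end{itemize}

\subsection{Descent data}

For a left $R$-module $M$, let $\eta_M\colon M\to S\otimes M$ be the map
$m\mapsto1\otimes m$. For a left $S$-module $N$, let
$\mu_N\colon S\otimes N\to N$ be the action. A \textit{descent datum} is a left
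$S$-module $N$ with an $S$-linear map $\theta\colon N\to S\otimes N$ such that
\[ \mu_N\theta=\id,\qquad (S\otimes\theta)\theta=(S\otimes\eta_N)\theta. \]
Morphisms of descent data are the $S$-linear maps that commute with $\theta$.
For every descent datum,
\begin{equation}\label{eq:split}
\begin{tikzcd}[column sep=large]
  N \ar[r,"\theta"] & S\otimes N
    \ar[r,shift left,"S\otimes\theta"] \ar[r,shift right,"S\otimes\eta_N",swap]
  & S\otimes S\otimes N
\end{tikzcd}
\end{equation}
is an equalizer of left $S$-modules, split by $\mu_N$ and $\mu_{S\otimes N}$.

The comparison functor is $\cK^pM=(S\otimes M,S\otimes\eta_M)$. Its right
adjoint sends $(N,\theta)$ to $N^\theta=\ker(\theta-\eta_N)$. The unit is
induced by $\eta_M$, and the counit $S\otimes N^\theta\to N$ is
$s\otimes m\mapsto sm$. The next lemma is well known.

\begin{lemma}\label{lem:descent}
The homomorphism $p$ is a descent morphism if and only if it is pure.
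\end{lemma}

\begin{proof}
Purity means that every $\eta_M$ is injective, which holds if the unit is
invertible. Conversely, assume that $p$ is pure. Let $x\in S\otimes M$ satisfy
$(S\otimes\eta_M)(x)=1\otimes x$, and let $e\colon S\otimes M\to Q$ be the
cokernel of $\eta_M$. Then
\[ \eta_Q(ex)=(S\otimes e)(1\otimes x)=(S\otimes e\eta_M)(x)=0. \]
Hence $ex=0$, so $x$ lies in the image of $\eta_M$. The unit is therefore
invertible.
\end{proof}

\section{Reflection along the embedding $\LMod R\to\cA(R)$}\label{sect:refl}

The functor $M\mapsto-\otimes M$ is fully faithful, and the square
\begin{equation*}
\begin{tikzcd}
  \LMod R \ar[r] \ar[d,"S\otimes-",swap] & \cA(R) \ar[d] \\
  \LMod S \ar[r] & \cA(S)
\end{tikzcd}
\end{equation*}
commutes up to isomorphism, where the right-hand functor evaluates on right
$S$-modules. The argument of this section has two steps:
\begin{itemize}[label=--,noitemsep]
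  \item every descent datum comes from an object of $\cA(R)$ (Lemma
    \ref{lem:upstairs}),
  \item the failure of such objects to come from modules is measured by
    functors that are only required to preserve certain \textit{surjections}
    (Lemmas \ref{lem:suff} and \ref{lem:nec}).
\end{itemize}

\begin{lemma}\label{lem:upstairs}
Let $(N,\theta)$ be a descent datum and let $M=N^\theta$. There are a finitary
functor $\Phi$ and a natural transformation $\gamma\colon-\otimes M\to\Phi$
such that
\begin{enumerate}[label=(\alph*),noitemsep]
  \item\label{u:a} $\Phi(Y)\cong Y\otimes_SN$, naturally in the right
    $S$-module $Y$,
  \item\label{u:b} $\gamma_R$ is invertible, and $\gamma_S$ is identified with
    the counit $S\otimes M\to N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(X)$ be the kernel of
$X\otimes(\theta-\eta_N)\colon X\otimes N\to X\otimes S\otimes N$, and let
$\gamma$ be induced by the inclusion $M\to N$. The functor $Y\otimes_S-$
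preserves the split equalizer \eqref{eq:split}, which gives \ref{u:a}. We have
$\Phi(R)=M$, and the isomorphism $\Phi(S)\to N$ is the restriction of $\mu_N$.
This gives \ref{u:b}.
\end{proof}

\begin{definition}
An \textit{obstruction} for $p$ is a finitary functor $H\colon\RMod R\to\Ab$
such that
\begin{itemize}[label=--,noitemsep]
  \item $H(R)=0$,
  \item $H(q)$ is surjective for every surjective $S$-linear map $q$ of right
    $S$-modules.
\end{itemize}
We say that $H$ is \textit{trivial} if $H(S)=0$.
\end{definition}

An obstruction vanishes on all free $R$-modules. A trivial obstruction vanishes
on free $S$-modules, hence on all right $S$-modules.

We shall use the right $R$-linear maps $\iota,j_s\colon S\to S\otimes S$ given
by $\iota(t)=t\otimes1$ and $j_s(t)=s\otimes t$. The maps $j_s$ are right
$S$-linear, and their images generate $S\otimes S$. Thus every obstruction
satisfies
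\begin{equation}\label{eq:gen}
  H(S\otimes S)=\sum_{s\in S}H(j_s)\big(H(S)\big).
\end{equation}

\begin{lemma}\label{lem:suff}
If every obstruction for $p$ is trivial, then the counit
$S\otimes N^\theta\to N$ is invertible for every descent datum $(N,\theta)$.
\end{lemma}

\begin{proof}
Take $\gamma\colon-\otimes M\to\Phi$ as in Lemma \ref{lem:upstairs}. The
functor $\Phi$ is right exact on right $S$-modules, and $\gamma_R$ is
invertible. Hence $\coker\gamma$ is an obstruction. It is trivial, so
$\gamma_Y$ is surjective for every right $S$-module $Y$.

We claim that $H=\ker\gamma$ is an obstruction too. It is finitary and
$H(R)=0$. Let $0\to Y''\to Y'\to Y\to0$ be an exact sequence of right
$S$-modules, and let $x\in H(Y)\subseteq Y\otimes M$. Choose a preimage
$x'\in Y'\otimes M$ of $x$. The element $\gamma_{Y'}(x')$ vanishes in
$\Phi(Y)$, so it comes from $\Phi(Y'')$. Since $\gamma_{Y''}$ is surjective, it
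comes from some $x''\in Y''\otimes M$. Subtracting the image of $x''$ from $x'$
gives a preimage of $x$ in $H(Y')$, which proves the claim.

Therefore $H(S)=0$, and $\gamma_S$ is invertible.
\end{proof}

The converse uses character modules, as does Mesablishvili's proof
\cite{Mes00} of the commutative theorem. We write
$A^+=\Hom_{\mathbb Z}(A,\QZ)$.

\begin{lemma}\label{lem:nec}
If $p$ is an effective descent morphism, then every obstruction for $p$ is
trivial.
\end{lemma}

\begin{proof}
Let $H$ be an obstruction and let $\chi\in H(S)^+$. It is enough to prove that
$\chi=0$.

Let $M=S^+$, with the left $R$-action $(r\lambda)(s)=\lambda(sr)$. The natural
map
\[ X\otimes M\to\Hom_R(X,S)^+,\qquad
   x\otimes\lambda\mapsto\big(u\mapsto\lambda(ux)\big), \]
is invertible for finitely presented $X$, because both sides are right exact in
$X$ and it is invertible for $X=R$. For such $X$, we may therefore define
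$\kappa_X\colon H(X)\to X\otimes M$ by
\[ \kappa_X(\xi)(u)=\chi\big(H(u)\xi\big)\qquad(u\in\Hom_R(X,S)). \]
This extends to a natural transformation $\kappa\colon H\to-\otimes M$. Every
element of $H(S)$ has the form $H(u)\xi$ with $X$ finitely presented. Hence, by
naturality,
\begin{equation}\label{eq:chi}
  \chi=\mathrm{ev}\circ\kappa_S,\qquad\text{where }
  \mathrm{ev}(s\otimes\lambda)=\lambda(s).
\end{equation}

Let $L\subseteq S\otimes M$ be the image of $\kappa_S$. Left multiplications on
$S$ are right $R$-linear, so $L$ is a left $S$-submodule by naturality. The
structure map of $\cK^pM$ is $\iota\otimes M$, and
\[ (\iota\otimes M)\kappa_S=\kappa_{S\otimes S}H(\iota),\qquad
   \kappa_{S\otimes S}\big(H(j_s)\xi\big)=s\otimes\kappa_S(\xi). \]
By \eqref{eq:gen}, $\iota\otimes M$ maps $L$ into the image of $S\otimes L$.
Consequently, $N=(S\otimes M)/L$ inherits a map $N\to S\otimes N$. Since the
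projection $q\colon S\otimes M\to N$ is surjective, this makes $N$ a descent
datum and $q$ a morphism of descent data.

As $\cK^p$ is an equivalence, we may assume that $N=\cK^pM'$ and
$q=S\otimes h$ for some $h\colon M\to M'$. By Lemma \ref{lem:descent}, $p$ is
pure. We show that $h$ is invertible.
\begin{itemize}[label=--]
  \item We have $S\otimes\coker h=\coker q=0$, so $\coker h=0$ by purity.
  \item The finitary functor $\Psi=\coker\kappa$ has $\Psi(R)=M$, because
    $H(R)=0$, and it has $\Psi(S)=N$. The map $\Psi(p)$ is injective by purity.
    It sends $m$ to $q(1\otimes m)=1\otimes h(m)$, so $h$ is injective.
\end{itemize}
Thus $q$ is invertible and $L=0$. By \eqref{eq:chi}, $\chi=0$.
\end{proof}

Combining Lemmas \ref{lem:descent}, \ref{lem:suff} and \ref{lem:nec}, we
obtain:

\begin{theorem}\label{thm:refl}
The homomorphism $p$ is an effective descent morphism if and only if it is pure
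and every obstruction for $p$ is trivial.
\end{theorem}

\section{A description of effective descent morphisms via chains}
\label{sect:chains}

An element of an obstruction can be lifted along an $S$-linear surjection, the
lift can be lifted again, and so on. We record this process by a zigzag of
finitely presented modules. We then show that the zigzags built from stages
detect every nontrivial obstruction.

\subsection{Zigzags}

\begin{definition}\label{def:zigzag}
A \textit{zigzag} for $p$ is a diagram of finitely presented right $R$-modules
\[ X_0\xrightarrow{a_0}W_0\xleftarrow{b_0}X_1\xrightarrow{a_1}W_1
   \xleftarrow{b_1}X_2\longrightarrow\cdots \]
for which there are $R$-linear maps $e_i\colon W_i\to X_i\otimes S$ such that
\begin{itemize}[label=--,noitemsep]
  \item $e_ia_i(x)=x\otimes1$,
  \item $e_ib_i$ factors as $X_{i+1}\to F_i\to X_i\otimes S$, where $F_i$ is a
    free right $S$-module, the first map is $R$-linear and the second is
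    $S$-linear.
\end{itemize}
An $R$-linear map $\phi_0\colon X_0\to S$ \textit{terminates at $n$} if there
are $R$-linear maps $w_i\colon W_i\to S$ and $\phi_{i+1}\colon X_{i+1}\to S$,
for $0\le i<n$, such that
\[ w_ia_i=\phi_i,\qquad w_ib_i=\phi_{i+1}, \]
and $\phi_n$ factors through a free right $R$-module.
\end{definition}

\begin{lemma}\label{lem:terminate}
If $p$ is an effective descent morphism, then for every zigzag, every
$R$-linear map $\phi_0\colon X_0\to S$ terminates at some $n$.
\end{lemma}

\begin{proof}
For a right $R$-module $Y$, let $H(Y)$ be the quotient of
$\bigoplus_{i\ge0}\Hom_R(X_i,Y)$ by the subgroup generated by
\begin{itemize}[label=--,noitemsep]
  \item the elements $wa_i-wb_i$, for $w\in\Hom_R(W_i,Y)$,
  \item the maps $X_i\to Y$ that factor through a free $R$-module of finite
    rank.
\end{itemize}
The latter maps form the image of $Y\otimes\Hom_R(X_i,R)\to\Hom_R(X_i,Y)$. So
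$H$ is a cokernel of a map of finitary functors, and is finitary. Clearly
$H(R)=0$.

Let $q\colon Y'\to Y$ be a surjective $S$-linear map, and let
$x\colon X_i\to Y$ be $R$-linear. Let $\tilde x\colon X_i\otimes S\to Y$ be its
$S$-linear extension, and put $w=\tilde xe_i$. Then $x=wa_i$ has the same class
in $H(Y)$ as $wb_i$. The map $wb_i$ factors through an $S$-linear map
$F_i\to Y$, which lifts along $q$. Hence $H(q)$ is surjective, and $H$ is an
obstruction.

By Theorem \ref{thm:refl}, the class of $\phi_0$ in $H(S)$ is zero. Comparing
components, we find $n\ge1$, maps $w_i\colon W_i\to S$ for $i<n$, and maps
$d_i\colon X_i\to S$ factoring through free $R$-modules for $i\le n$, such that
\begin{equation}\label{eq:errors}
  \phi_0=w_0a_0+d_0,\qquad
  w_{i-1}b_{i-1}=w_ia_i+d_i\quad(0<i<n),\qquad
  w_{n-1}b_{n-1}=d_n.
\end{equation}

We remove $d_0,\ldots,d_{n-1}$ in this order. Write $d_i=\pi v$, where
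$v\colon X_i\to P$, $\pi\colon P\to S$ and $P$ is free. The map
$j\colon P\to P\otimes S$ is a direct sum of copies of $p$, so it is pure, and
$jv=(v\otimes S)e_ia_i$. By Corollary \ref{cor:pure}, $v=v'a_i$ for some
$v'\colon W_i\to P$. Now replace
\[ w_i\text{ by }w_i+\pi v',\qquad d_i\text{ by }0,\qquad
   d_{i+1}\text{ by }d_{i+1}+\pi v'b_i. \]
The equations \eqref{eq:errors} still hold, and the new $d_{i+1}$ factors
through a free module. Once only $d_n$ remains, \eqref{eq:errors} says that
$\phi_0$ terminates at $n$.
\end{proof}

\subsection{The zigzag of a sequence of stages}

Assume that $R\subseteq S$. For stages $\Gamma\subseteq\Gamma'$, we define two
finitely presented right $R$-modules:
\begin{itemize}[label=--,noitemsep]
  \item $X(\Gamma)$ has generators $[s]$, for $s\in\Gamma$, and the relations
    stating that $s\mapsto[s]$ is linear,
  \item $W(\Gamma,\Gamma')$ has generators $[s,t]$, for $s\in\Gamma$ and
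    $t\in\Gamma'$, and the relations stating that $(s,t)\mapsto[s,t]$ is
    balanced.
\end{itemize}
The stages form a directed set. The maps $[s]\mapsto s$ and
$[s,t]\mapsto[s]\otimes t$ induce isomorphisms
\begin{equation}\label{eq:colim}
  \colim_\Gamma X(\Gamma)\cong S,\qquad
  \colim_{\Gamma'\supseteq\Gamma}W(\Gamma,\Gamma')\cong X(\Gamma)\otimes S.
\end{equation}
Indeed, a compatible family of linear functions $\Gamma\to Z$ is an $R$-linear
map $S\to Z$. For fixed $\Gamma$, a compatible family of balanced functions
$\Gamma\times\Gamma'\to Z$ is a linear function $\Gamma\to\Hom_R(S,Z)$, that
is, an $R$-linear map $X(\Gamma)\otimes S\to Z$.

We also have $R$-linear maps
\[ X(\Gamma)\xrightarrow{\ a\ }W(\Gamma,\Gamma')
   \xleftarrow{\ b\ }X(\Gamma')^{\Gamma}, \]
where $a[s]=[s,1]$, and $b$ is $[t]\mapsto[s,t]$ on the summand indexed by $s$.
The map $a$ is well defined because $[s,1]$ is additive in $s$ and
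$[sr,1]=[s,r]=[s,1]r$. Under \eqref{eq:colim}, the colimit of the maps $a$ over
$\Gamma'$ is $x\mapsto x\otimes1$, and the colimit of the maps $b$ is the
surjective $S$-linear map
\begin{equation}\label{eq:cover}
  S^\Gamma\to X(\Gamma)\otimes S,\qquad (t_s)_s\mapsto\sum_s[s]\otimes t_s.
\end{equation}
Hence every sequence $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ determines a
zigzag
\[ X_i=X(\Gamma_i)^{C_i},\qquad W_i=W(\Gamma_i,\Gamma_{i+1})^{C_i},\qquad
   a_i=a^{C_i},\qquad b_i=b^{C_i}, \]
where we use $C_{i+1}=C_i\times\Gamma_i$. It comes with the canonical map
$\phi_0\colon X(\Gamma_0)\to S$, $[s]\mapsto s$.

\begin{lemma}\label{lem:translate}
A sequence of stages has a chain lifting of degree $n$ if and only if its
canonical map terminates at $n$.
\end{lemma}

\begin{proof}
A map $\phi_i\colon X_i\to S$ is a function
$f_i\colon\Gamma_0\times\cdots\times\Gamma_i\to S$ that is linear in its last
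variable. A map $w_i$ with $w_ib_i=\phi_{i+1}$ exists if and only if $f_{i+1}$
is balanced in its last two variables. In that case, $w_ia_i=\phi_i$ means that
$f_{i+1}(c,s,1)=f_i(c,s)$.

So the maps $w_i$ and $\phi_i$ of Definition \ref{def:zigzag} amount to one
function $f=f_n$ satisfying \ref{c:unit} and \ref{c:bal}. A factorization of
$\phi_n$ through a free module amounts to a factorization $f=\pi g$ satisfying
\ref{c:lin}.
\end{proof}

\begin{lemma}\label{lem:chase}
If every sequence of stages has a chain lifting, then every obstruction for $p$
is trivial.
\end{lemma}

\begin{proof}
Let $H$ be an obstruction and let $\xi\in H(S)$. By \eqref{eq:colim}, there are
a stage $\Gamma_0$ and $\xi_0\in H(X(\Gamma_0))$ with $H(\phi_0)\xi_0=\xi$.

Suppose that $\Gamma_0,\ldots,\Gamma_i$ and $\xi_i\in H(X_i)$ have been chosen.
For stages $\Gamma'\supseteq\Gamma_i$, consider the maps
\[ H(X_i)\longrightarrow H\big(W(\Gamma_i,\Gamma')^{C_i}\big)
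   \longleftarrow H\big(X(\Gamma')^{C_{i+1}}\big). \]
Since $H$ is finitary, the colimit over $\Gamma'$ of the right-hand maps is the
image under $H$ of a finite sum of copies of \eqref{eq:cover}. It is therefore
surjective. Hence, for a large enough stage $\Gamma_{i+1}$, there is
$\xi_{i+1}\in H(X_{i+1})$ with
\[ H(a_i)\xi_i=H(b_i)\xi_{i+1}. \]

This produces a sequence of stages. By hypothesis and Lemma
\ref{lem:translate}, its canonical map terminates at some $n$. For $i<n$, we
have
\[ H(\phi_i)\xi_i=H(w_i)H(a_i)\xi_i=H(w_i)H(b_i)\xi_{i+1}
   =H(\phi_{i+1})\xi_{i+1}. \]
Thus $\xi=H(\phi_n)\xi_n$. This is zero, since $\phi_n$ factors through a free
$R$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p$ is an effective descent morphism, then it is pure by Lemma
\ref{lem:descent}, and chain liftings exist by Lemmas \ref{lem:terminate} and
\ref{lem:translate}. The converse follows from Lemma \ref{lem:chase} and
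Theorem \ref{thm:refl}.
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Degrees zero and one}

We first locate the classical results within Theorem \ref{thm:main}.

\begin{proposition}\label{prop:low}
Let $R\subseteq S$ be a ring extension.
\begin{enumerate}[label=(\alph*),noitemsep]
  \item Every sequence of stages has a chain lifting of degree $0$ if and only
    if $S$ is flat as a right $R$-module.
  \item If $R\to S$ is a pure monomorphism of $R$-bimodules, then every
    sequence of stages has a chain lifting of degree $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A chain lifting of degree $0$ is a factorization of $X(\Gamma_0)\to S$
through a free module. By \eqref{eq:colim}, every map from a finitely presented
module to $S$ factors through some $X(\Gamma)\to S$. By Lazard's criterion
\cite{Laz69}, $S$ is flat if and only if all maps to it from finitely presented
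modules factor through free modules.

(b) Consider the equations on a function $\varepsilon$ on $\Gamma_1$ which
state that $\varepsilon$ is linear, that $\varepsilon(1)=1$, and that
$\varepsilon(rt)=r\varepsilon(t)$ whenever $r\in R\cap\Gamma_0$ and
$t,rt\in\Gamma_1$. This is a finite linear system over
$R^{\mathrm{op}}\otimes_{\mathbb Z}R$ with constants in $R$. It has the
solution $\varepsilon(t)=t$ in $S$, so it has a solution
$\varepsilon\colon\Gamma_1\to R$. Let $P$ be free on elements $v_s$, for
$s\in\Gamma_0$, and put $\pi(v_s)=s$ and $g(s,t)=v_s\varepsilon(t)$. Then
$f(s,t)=s\varepsilon(t)$, and \ref{c:unit}--\ref{c:lin} hold.
\end{proof}

The right $R$-module $S$ is faithfully flat if and only if it is flat and $p$
is pure. Thus (a) recovers the theorem of \cite{Cip76}. Part (b) recovers the
theorem of \cite{JT04}, and with it the commutative case, where the left and
right actions of $R$ agree.

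\subsection{Finitely presented extensions}

Let $E=\End_R(S)$ be the ring of right $R$-linear endomorphisms of $S$. We
define
\begin{align*}
  J_0&=\{\phi\in E:\phi\text{ factors through a free right $R$-module}\},\\
  J_{n+1}&=\{h\iota: h\in\Hom_R(S\otimes S,S)\text{ and }hj_s\in J_n
            \text{ for all }s\in S\}.
\end{align*}
Each $J_n$ is a right ideal of $E$. Indeed, for $\phi\in E$, the map
$h'=h(\phi\otimes S)$ satisfies $h'\iota=h\iota\phi$ and $h'j_s=hj_{\phi(s)}$.

\begin{theorem}\label{thm:fp}
Assume that $S$ is finitely presented as a right $R$-module. Then $p$ is an
effective descent morphism if and only if
\begin{itemize}[label=--,noitemsep]
  \item $p$ is a split monomorphism of right $R$-modules, and
  \item $\id_S\in J_n$ for some $n$.
\end{itemize}
If $p$ is a homomorphism of finite-dimensional algebras over a field, then it
is enough to test $n=(\dim S)^2$.
\end{theorem}

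\begin{proof}
By Corollary \ref{cor:pure} with $a=j=p$, the map $p$ is pure if and only if it
splits.

Let $H$ be an obstruction. We show by induction that $H(\phi)=0$ for all
$\phi\in J_n$. This is clear for $n=0$. If $H(hj_s)=0$ for all $s$, then
$H(h)=0$ by \eqref{eq:gen}, so $H(h\iota)=0$. Hence $\id_S\in J_n$ implies
$H(S)=0$, and the conditions are sufficient by Theorem \ref{thm:refl}.

Conversely, let $p$ be an effective descent morphism, and let $G$ be a finite
generating set of the right $R$-module $S$. Put $X_i=S^{G^i}$ and
$W_i=(S\otimes S)^{G^i}$; these are finitely presented right $R$-modules. Let
$a_i$ be a sum of copies of $\iota$, and let $b_i$ be a sum of copies of
$(j_s)_{s\in G}\colon S^G\to S\otimes S$. This is a zigzag, with $e_i=\id$. By
Lemma \ref{lem:terminate}, $\phi_0=\id_S$ terminates at some $n$.

We show by downward induction on $i$ that the components of $\phi_i$ lie in
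$J_{n-i}$. This holds for $i=n$. For $i<n$, a component of $\phi_i$ is $h\iota$
for a component $h$ of $w_i$. The maps $hj_s$, for $s\in G$, are components of
$\phi_{i+1}$, so they lie in $J_{n-i-1}$. Now $j_s$ is additive in $s$, we have
$j_{sr}(t)=j_s(rt)$, and $J_{n-i-1}$ is a right ideal. Therefore
$hj_s\in J_{n-i-1}$ for all $s\in S$, and $h\iota\in J_{n-i}$. For $i=0$, we
get $\id_S\in J_n$.

For the last assertion, let $\varepsilon\colon S\to R$ be a right $R$-linear
retraction of $p$. The group $J_0$ is generated by the maps
$s\mapsto u\lambda(s)$, with $u\in S$ and $\lambda\in\Hom_R(S,R)$. Such a map
is $h\iota$ for $h(s\otimes t)=u\,\varepsilon(\lambda(s)t)$, and every $hj_s$
lies in $J_0$. So $J_0\subseteq J_1$, and inductively $J_n\subseteq J_{n+1}$.
This chain of subspaces of $E$ is constant from its first repetition on, and
$\dim E\le(\dim S)^2$.
\end{proof}

For finite-dimensional algebras, each $J_{n+1}$ is obtained from $J_n$ by
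solving linear equations. Effective descent is therefore decided by linear
algebra.

\subsection{Von Neumann regular rings}

\begin{proposition}\label{prop:regular}
If $S$ is von Neumann regular, then $p$ is an effective descent morphism if and
only if $S$ is faithfully flat as a right $R$-module.
\end{proposition}

\begin{proof}
Only necessity remains to be shown. Every short exact sequence of right
$S$-modules is pure, hence a filtered colimit of split ones. So every finitary
functor that vanishes on $R$ is an obstruction. This applies to
$\Tor_1^R(-,M)$ for every left $R$-module $M$. By Theorem \ref{thm:refl}, $S$
is flat and $p$ is pure.
\end{proof}

The next example is elementary and may well be known.

\begin{example}
Let $k$ be a field and let $R=k[x]/(x^2)$. Consider
\[ R\longrightarrow R\times k\longrightarrow M_3(k), \]
where the first map is $r\mapsto(r,r(0))$ and the second is the regular
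representation. The first map splits as a map of bimodules, and the second is
faithfully flat. So both are effective descent morphisms.

The composite splits as a map of left modules and as a map of right modules,
because $R$ is self-injective. However, $M_3(k)\cong(R\oplus k)^3$ is not a
flat right $R$-module. By Proposition \ref{prop:regular}, the composite is not
an effective descent morphism. Thus purity on both sides is not sufficient, and
effective descent morphisms of rings are not closed under composition.
\end{example}

\section{Scope of the criterion}\label{sect:scope}

Theorem \ref{thm:main} involves chains of unbounded length and infinite
sequences of stages. We now show that both are needed, using one family of
extensions.

Let $k$ be a field, and let $R=k\oplus\fr$ be an $\mathbb N$-graded $k$-algebra
whose part of positive degree is $\fr$. Following Bass \cite{Bas60}, we call
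$\fr$ \textit{$T$-nilpotent} if for every sequence $r_1,r_2,\ldots$ in $\fr$,
some product $r_1r_2\cdots r_n$ is zero.

Let $S$ be the $k$-algebra obtained from $R$ by freely adjoining noncommuting
elements $z_y$, for $y\in R$, subject to the relations
\begin{equation}\label{eq:rel}
  (1-yz_y)\,yr=0\qquad(y\in R,\ r\in\fr),
\end{equation}
and let $p\colon R\to S$ be the canonical map. There is a $k$-algebra
homomorphism $\epsilon\colon S\to k$ that kills $\fr$ and all the $z_y$.

\begin{lemma}\label{lem:extend}
Let $A\subseteq B$ be right $R$-modules with $A\fr=0$. Then the action of $R$
on $B$ extends to an action of $S$ such that $Az_y=0$ for all $y$. In
particular, $B\to B/A$ underlies a surjective $S$-linear map.
\end{lemma}

\begin{proof}
For $y\in R$, consider the $k$-linear map $\alpha\colon B\to B/A$ given by
$b\mapsto by+A$. Choose a $k$-linear map $\sigma\colon B/A\to B$ with
$\alpha\sigma\alpha=\alpha$, and put $bz_y=\sigma(b+A)$. Then
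$b(1-yz_y)=b-\sigma\alpha(b)$ lies in $\ker\alpha$. So $b(1-yz_y)y\in A$, and
\eqref{eq:rel} holds on $B$.
\end{proof}

\begin{theorem}\label{thm:tnil}
The homomorphism $p\colon R\to S$ splits as a map of right $R$-modules and as a
map of left $R$-modules. Moreover:
\begin{enumerate}[label=(\alph*),noitemsep]
  \item\label{t:a} For every sequence $r_1,r_2,\ldots$ in $\fr$, there is a
    sequence of stages that has a chain lifting of degree $n$ only if
    $r_1\cdots r_{n+1}=0$.
  \item\label{t:b} The homomorphism $p$ is an effective descent morphism if and
    only if $\fr$ is $T$-nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:extend} with $A=0$, the right $R$-module $R$ is an
$S$-module. So $s\mapsto1\cdot s$ is a right $R$-linear retraction of $p$.
Similarly, $R$ becomes a left $S$-module if $z_y$ acts by a $k$-linear operator
such that $yz_yy$ and $y$ have the same action. Then $s\mapsto s\cdot1$ is a
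left $R$-linear retraction.

\ref{t:a} Put $y_0=1$, $y_i=r_1\cdots r_i$ and $u_i=1-y_iz_{y_i}$. By
\eqref{eq:rel}, $u_iy_{i+1}=0$. Let
\[ \Gamma_i=\{0,1\}\cup\{y_{j+1},\ u_j,\ z_{y_j},\ y_jz_{y_j}: 0\le j\le i\}, \]
and let $f=\pi g$ be a chain lifting of degree $n$, with free module $P$. For
$i<n$, the function $\psi(s,t)=f(u_0,\ldots,u_{i-1},s,t,1,\ldots,1)$ is
balanced by \ref{c:bal}. Hence
\[ \psi(u_i,1)-\psi(u_i,u_{i+1})=\psi(u_i,y_{i+1}z_{y_{i+1}})
   =\psi(u_iy_{i+1},z_{y_{i+1}})=\psi(0,z_{y_{i+1}})=0. \]
Together with \ref{c:unit}, this gives $u_0=f(u_0,\ldots,u_n)=\pi(v)$, where
$v=g(u_0,\ldots,u_n)$. By \ref{c:lin},
\[ vy_{n+1}=g(u_0,\ldots,u_{n-1},u_ny_{n+1})=0. \]
Suppose that $y_{n+1}\ne0$. Looking at homogeneous components of lowest degree,
we see that its left annihilator is contained in $\fr$. So $v\in P\fr$, and
$u_0\in S\fr$. This contradicts $\epsilon(u_0)=1$.

\ref{t:b} Necessity follows from \ref{t:a} and Theorem \ref{thm:main}. For
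sufficiency, suppose that $p$ is not an effective descent morphism. It is pure,
so there is a nontrivial obstruction $H$ by Theorem \ref{thm:refl}. Since $H$
is finitary, $H(P/\Omega R)\ne0$ for some free right $R$-module $P$ and some
finite subset $\Omega\subseteq P$.

By Lemma \ref{lem:extend}, the projection $P/\Omega\fr\to P/\Omega R$ underlies
a surjective $S$-linear map. Hence $H(P/\Omega\fr)\ne0$. The module
$P/\Omega\fr$ is the filtered colimit of the modules $P/\Omega\Delta R$, for
finite subsets $\Delta\subseteq\fr$. So $H(P/\Omega\Delta_1R)\ne0$ for some
finite $\Delta_1\subseteq\fr$.

Repeating this with the finite set $\Omega\Delta_1$, and so on, we obtain
finite sets $\Delta_1,\Delta_2,\ldots\subseteq\fr$ with
\[ H(P/\Omega\Delta_1\cdots\Delta_nR)\ne0\qquad\text{for all }n. \]
As $H(P)=0$, each set of products $\Delta_1\cdots\Delta_n$ has a nonzero
element. By K\H{o}nig's lemma, there are $r_i\in\Delta_i$ with
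$r_1\cdots r_n\ne0$ for all $n$. Thus $\fr$ is not $T$-nilpotent.
\end{proof}

\subsection{Chains of every length are needed}

\begin{corollary}\label{cor:length}
For every $m$, there are an effective descent morphism of finite-dimensional
$k$-algebras and a sequence of stages for it with no chain lifting of degree
less than $m$.
\end{corollary}

\begin{proof}
Let $R=k[x]/(x^{m+1})$. For $1\le i\le m+1$, make $B_i=R/(x^i)$ an $S$-module
by Lemma \ref{lem:extend}, with $A_i=B_ix^{i-1}$. Let $\overline S$ be the
quotient of $S$ by the annihilator of $\bigoplus_iB_i$. It is
finite-dimensional, and $R\to\overline S$ splits as a map of right $R$-modules
because $B_{m+1}=R$.

An obstruction for $R\to\overline S$ vanishes on $B_{m+1}$. Since
$B_i/A_i\cong B_{i-1}$ as $R$-modules, it vanishes on every $B_i$. The right
$R$-module $\overline S$ is a direct sum of copies of the $B_i$, so the
obstruction is trivial. By Theorem \ref{thm:refl}, $R\to\overline S$ is an
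effective descent morphism.

The proof of Theorem \ref{thm:tnil}\ref{t:a} uses only the relations
\eqref{eq:rel} and the homomorphism $\epsilon$. The latter factors through
$\overline S$, since it is the action on $B_1$. Taking $r_i=x$ for all $i$, we
get a sequence of stages for which a lifting of degree $n$ forces $x^{n+1}=0$,
that is, $n\ge m$.
\end{proof}

For $m\ge2$, Proposition \ref{prop:low} shows that these effective descent
morphisms are neither flat nor pure as maps of bimodules.

\subsection{Infinite sequences are needed}

A homomorphism of countable rings can be coded by two subsets of $\mathbb N$
together with the graphs of the operations and of the map. These codes form a
standard Borel space. First-order conditions define Borel sets of codes, and so
do all conditions built with countable conjunctions, countable disjunctions and
quantifiers over elements. In particular, flatness, one-sided purity and
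bimodule purity are Borel.

\begin{corollary}
The set of codes of effective descent morphisms is coanalytic, and it is
complete among coanalytic sets under Borel reductions. In particular, it is not
Borel.
\end{corollary}

\begin{proof}
A chain lifting is a finite amount of data. So the criterion of Theorem
\ref{thm:main} is a Borel condition preceded by one universal quantifier over
sequences of finite sets. Hence the set is coanalytic.

For a tree $T\subseteq\mathbb N^{<\mathbb N}$, let $R_T$ be the graded
$\mathbb F_2$-algebra with generators $x_t$ of degree $1$, for $t\in T$, and
relations $x_sx_t=0$ whenever $t$ is not an immediate successor of $s$. The
nonzero monomials correspond to the finite paths in $T$.

An infinite branch of $T$ shows that $\fr$ is not $T$-nilpotent. Conversely,
suppose that $r_1\cdots r_n\ne0$ for all $n$. By K\H{o}nig's lemma, we can
choose a monomial occurring in each $r_i$ so that all the partial products are
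nonzero, and this yields an infinite branch. By Theorem \ref{thm:tnil}, the
associated homomorphism $R_T\to S_T$ is thus an effective descent morphism if
and only if $T$ is well-founded.

The rings $R_T$ and $S_T$ are quotients of countable free algebras that do not
depend on $T$. To see this, take generators $x_t$ for all
$t\in\mathbb N^{<\mathbb N}$, and $z_y$ for all polynomials $y$ in the $x_t$.
Then add the relations $x_t=0$ for $t\notin T$, and $z_y=z_{y'}$ whenever
$y=y'$ in $R_T$. Two given elements become equal in the quotient exactly when
their difference is a finite combination of relations, which is a Borel
condition on $T$. Choosing least representatives in a fixed enumeration, we
obtain a Borel map from trees to codes.

The set of well-founded trees is a complete coanalytic set, and is not Borel
\cite[Theorem 27.1]{Kec95}. The result follows.
\end{proof}

\end{document}
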